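\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\title{Exact online FWER control for arbitrarily dependent test statistics at a vanishing cost in power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Powerful online procedures for the familywise error rate choose each test level from the earlier $p$-values, and their validity rests on independence. We show that this assumption can be removed when the individual observations are available. We consider one-sided tests of normal means based on independent units, with arbitrary overlap and arbitrary unknown dependence between the hypotheses. We transform procedures designed for independence into procedures with error control at every sample size and for infinitely many hypotheses. The transformation applies to ADDIS procedures, including discarding. After lowering the level from $\alpha$ to $\alpha/(1+\alpha)$, it applies to every online procedure that is valid for conditionally uniform $p$-values when the truth of the next hypothesis may depend on the past. Under independence it retains the power of the original procedure, up to a vanishing error and a vanishing dilution of the earlier data. This holds uniformly over all effect sizes, for the first $N$ hypotheses with $n$ observations each, whenever $\log N=o(n/\log n)$. No method can achieve the same once $\log N$ exceeds a constant multiple of $n$.
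\end{abstract}

\section{Introduction}

In the online setting of \citet{foster}, hypotheses arrive one at a time and each must be decided before the next is seen. Dividing the level $\alpha$ among them in advance controls the familywise error rate (FWER) under any dependence, but it leaves little for late hypotheses. The ADDIS procedures of \citet{tian} and \citet{graph} recover much of this loss. They reuse the level of a hypothesis whose $p$-value is small (adaptivity) or large (discarding). The price is that a null $p$-value has to be independent of the information that determines its level.

Platform trials share control patients, and the users of a public database share its records, so this requirement often fails; see \citet{robertson}. If it is known which $p$-values may depend on the current one, they can be ignored \citep{zrnic,tian}. Procedures based on e-values allow arbitrary dependence \citep{xu}, but they do not reproduce the ADDIS levels.

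\citet{jankovic} proposed to use the observations behind the $p$-values. They obtained adaptive procedures that control the FWER under arbitrary dependence as the sample size tends to infinity, for a fixed distribution and a fixed number of hypotheses. They left open how to include discarding, and they noted that their guarantee does not extend to infinitely many hypotheses.

In this paper we settle both points in their normal means model, with a guarantee that holds at every sample size. The result is not tied to a particular algorithm. We show that every procedure in a large class can be transferred from independence to arbitrary dependence at a vanishing cost in power (Theorem~\ref{thm:main}). This is possible for almost exponentially many hypotheses, and it is impossible beyond an exponential number (Theorem~\ref{thm:lower}). The $p$-value of each hypothesis is computed from all of its observations. Its level is computed from a subsample that contains almost all of them, but which is drawn so that the current hypothesis looks like a typical true null.

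The closest earlier idea is the conditional calibration of \citet{fithianlei}. They replace a data-dependent weight by its conditional expectation under the null hypothesis, which requires a known conditional distribution of the other statistics. We sample from an unknown conditional distribution by deleting observations. Learning weights on a part of the sample goes back to \citet{rubin} and \citet{wasserman}, and the cross-weighting of \citet{ignatiadis} uses independent groups of hypotheses. Reusing the data on which a choice was made is the theme of data carving \citep{carving}.

Section~\ref{sec:prelim} fixes the model and recalls the existing procedures. Section~\ref{sec:main} contains the construction, the main result, concrete procedures and the lower bound. Section~\ref{sec:disc} discusses the limitations. The longer proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

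\subsection{Notation and model set-up}

The data come from units $k=1,2,\ldots$. Hypothesis $i$ uses a fixed finite set $J_i$ of $n_i\ge1$ units, with observations $X_{\cdot i}=(X_{ki})_{k\in J_i}$. We call $X_{\cdot i}$ the $i$-th column.

\begin{assumption}\label{ass}
The vectors $(X_{ki})_{i:\,k\in J_i}$ are independent over $k$, and $X_{ki}\sim\mathcal N(\mu_i,1)$.
\end{assumption}

The sets $J_i$ may overlap in any way. The joint distribution within a unit is unknown, may differ between units, and need not be multivariate normal. In a platform trial with equal allocation, a unit is a time slot with one control patient and one patient for each open arm, and $X_{ki}$ is the standardized difference from the control.

We test $H_i:\mu_i\le0$ using
\[
Z_i=n_i^{-1/2}\sum_{k\in J_i}X_{ki},\qquad P_i=1-\Phi(Z_i).
\]
The decision on $H_i$ may depend on the first $i$ columns and on external randomization. Let $V$ be the number of false rejections among \emph{all} hypotheses, so that $\mathrm{FWER}=\PB(V\ge1)\le\E(V)$. We fix $\alpha\in(0,1/2]$. We write $\phi_v$ for the density of $\mathcal N(0,v)$ and put $\phi=\phi_1$.

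\subsection{Existing procedures for online familywise error rate control}

A \emph{base procedure} is a sequence of Borel functions $a_i:[0,1]^{i-1}\to[0,1]$. It rejects $H_i$ if $P_i\le a_i(P_1,\ldots,P_{i-1})$. The ADDIS principle \citep{tian} requires
\begin{equation}\label{eq:addis}
\sum_{i\ge1}\frac{a_i}{\tau_i-\lambda_i}\,\1\{\lambda_i<P_i\le\tau_i\}\le\alpha ,
\end{equation}
where the thresholds $\lambda_i<\tau_i$ may depend on the earlier $p$-values. The choice $\tau_i=1$ gives adaptivity alone. The proof of error control uses that a null $P_i$ is independent of $a_i$.

For $\tau_i=1$, \citet{jankovic} replace the indicator in \eqref{eq:addis} by a weight that converges to a constant. Their bootstrap weight is $\Phi\{\Phi^{-1}(1-\lambda_i)-(m/n_i)^{1/2}Z_i\}$ with $m/n_i\to0$. If $n_i^{1/2}\mu_i$ stays bounded, this weight tends to $1-\lambda_i$ whether $H_i$ is true or false. Effects of this size therefore free no level in the limit, although they do under \eqref{eq:addis}. We aim for a power guarantee that is uniform in the effects.

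\section{Multiple testing with tilted subsamples}\label{sec:main}

\subsection{Budgets}

We first isolate the property of \eqref{eq:addis} that will be used. Below, $q\in[0,1]^{i-1}$ stands for the earlier $p$-values.

\begin{definition}[Budget]\label{def:budget}
A base procedure has \emph{budget} $\alpha$ if there are Borel functions $h_i:[0,1]^i\to[0,\infty)$, called charges, such that $\sum_i h_i(p_1,\ldots,p_i)\le\alpha$ for every sequence $(p_i)$, and
\[
h_i(q,p)=0\ \text{ for }p\le a_i(q),\qquad \int_0^1h_i(q,p)\,dp=a_i(q).
\]
\end{definition}

An ADDIS procedure with $a_i\le\lambda_i$ has budget $\alpha$, the charges being the summands of \eqref{eq:addis}. The next proposition shows that budgets are far more general.

\begin{definition}[Sequential validity]
Consider $p$-values $P_i$ adapted to a filtration $(\mathcal F_i)$ and $\mathcal F_{i-1}$-measurable indicators $\nu_i$, such that $P_i$ is uniform given $\mathcal F_{i-1}$ on $\{\nu_i=1\}$. A base procedure is \emph{sequentially valid} at level $\alpha_0$ if, in every such model,
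\[
\PB\{\nu_i=1\text{ and }P_i\le a_i(P_1,\ldots,P_{i-1})\text{ for some }i\}\le\alpha_0 .
\]
\end{definition}

This is FWER control for conditionally uniform null $p$-values when earlier results may determine whether the next hypothesis is true. The ADDIS procedures, the online fallback and \v{S}id\'ak procedures \citep{tian}, and the exhaustive ADDIS procedures \citep{exhaustive} all have this property.

\begin{proposition}\label{prop:budget}
If a base procedure is sequentially valid at level $\alpha/(1+\alpha)$, then it has budget $\alpha$ after its levels are set to zero on Lebesgue null sets.
\end{proposition}

The proof is in the Appendix. From now on we fix a base procedure with budget $\alpha$. Then $h_i\le\alpha$ and $a_i\le\alpha$, so the critical value $c_i(q)=\Phi^{-1}\{1-a_i(q)\}$ is non-negative. For $a_i(q)>0$ we define the \emph{shape} of the charge by
\[
\psi_i(y;q)=h_i\{q,1-\Phi(y)\}\,\phi(y)/a_i(q).
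\]
This is a probability density in $y$ that vanishes for $y\ge c_i(q)$. For $a_i(q)=0$ we take any fixed density. We speak of a \emph{fixed shape} if $\psi_i$ does not depend on $q$. This is the case for ADDIS procedures with prespecified thresholds.

\subsection{Tilted subsamples}

Fix a tuning parameter $r\in(0,1/10]$, and put $\varepsilon=r^2$ and $\kappa=1-\varepsilon$.

\begin{definition}[Pilot experiment]
Label the units independently of each other and of the data. A unit is \emph{reserved} with probability $r$. Otherwise it is \emph{kept} with probability $\kappa$ and \emph{dropped} with probability $\varepsilon$. Let $m_j$ be the number of kept units in $J_j$, and let $N_1,N_2,\ldots$ be independent standard normal variables. The pilot statistics and $p$-values are
\begin{equation}\label{eq:pilot}
Y_j=n_j^{-1/2}\Big\{\sum_{k\in J_j\text{ kept}}X_{kj}+(n_j-m_j)^{1/2}N_j\Big\},\qquad Q_j=1-\Phi(Y_j).
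\end{equation}
\end{definition}

Given the labels, $Y_j$ is distributed like $Z_j$ with the effect multiplied by $m_j/n_j\approx1-r$. The pilot experiment is never carried out. It is the common reference in which the charges of all hypotheses are added up.

To test $H_i$, write $n=n_i$ and $x_k=X_{ki}$. For $y\in\mathbb R$ put
\[
b=n^{-1/2}Z_i,\qquad b'=n^{-1/2}y,\qquad u=b-b'.
\]
The \emph{tilted labels} on $J_1\cup\dots\cup J_i$ are drawn as in the pilot experiment, with one change: a unit $k\in J_i$ that is not reserved is kept with probability
\[
t(x_k)=\min\{1,\ \kappa\,\phi(x_k-b')/\phi(x_k-b)\}
\]
and dropped otherwise. This is rejection sampling, and it moves the mean of the kept observations from $b$ to about $b'$. Let $Q^*=(Q_1^*,\ldots,Q_{i-1}^*)$ be computed by \eqref{eq:pilot} from the tilted labels.

Let $A$, $D$ and $R$ be the kept, dropped and reserved units in $J_i$, and let $m$, $d$ and $\ell$ be their numbers. Put
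\[
S_A=\sum_{k\in A}x_k,\qquad \Delta=S_A-mb',\qquad \kappa_u=\int\min\{\phi(x-b),\kappa\phi(x-b')\}\,dx\le\kappa .
\]
The remaining mismatch with the pilot experiment is removed by the weight
\[
W=\min\bigg\{1,\ \Big(\frac{\varepsilon}{1-\kappa_u}\Big)^{d}\frac{\phi_{n-m}(\Delta)}{\phi_\ell\{\sum_{k\in R}(x_k-b)\}}\bigg\},
\]
with $W=0$ if $\ell=0$. Let $\E^*_y$ denote expectation over the tilted labels and the $N_j$ given the data, and define
\begin{equation}\label{eq:F}
F_i=\int\E_y^*\Big[W\,\1\{S_A\le n^{1/2}Z_i\}\,\psi_i(y;Q^*)\,\1\{P_i\le a_i(Q^*)\}\Big]\,dy .
\end{equation}

\begin{definition}[Transferred procedure]\label{def:transfer}
Let $\eta_i=r\alpha/\{i(i+1)\}$. Reject $H_i$ if $P_i\le\eta_i$. Otherwise reject it with probability $(1-r)\min\{F_i,1\}$.
\end{definition}

Only the first $i$ columns enter $F_i$, so this is an online procedure. No dependence parameter is estimated.

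\subsection{Main result}

Let $L$ denote a labelling of $J_1\cup\dots\cup J_i$ and $\pi(L)$ its probability in the pilot experiment. Write $x_A=(x_k)_{k\in A}$. If $\mu_i=0$ and $\ell\ge1$, the density of $x_A$ in the pilot experiment, given $L$ and $Y_i=y$, is
\[
g_y(x_A)=\frac{\phi_{n-m}(\Delta)}{\phi_n(0)}\prod_{k\in A}\phi(x_k-b').
\]
The first lemma compares the tilted subsample with this distribution, whatever the value of $Z_i$.

\begin{lemma}\label{lem:dom}
Fix $y$, $z$ and a labelling $L$ with $\ell\ge1$. The measure
\[
B\mapsto\E\big[W\,\1\{\text{the tilted labels equal }L,\ x_A\in B\}\mid Z_i=z\big]
\]
has density $\pi(L)\,g_y(x_A)\,\rho$, where $\rho=\rho(L,y,z,x_A)\in[0,1]$.
\end{lemma}

\begin{proof}
Put $U=\sum_{k\in D}(x_k-b)-mu$. Then
\[
\Delta+U=\sum_{k\in A\cup D}(x_k-b)=-\sum_{k\in R}(x_k-b).
\]
Given $Z_i=z$, and for every $\mu_i$, the vector $(x_A,x_D)$ has density
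\[
\frac{\phi_\ell(\Delta+U)}{\phi_n(0)}\prod_{k\in A\cup D}\phi(x_k-b).
\]
Given the column, the labelling $L$ is drawn with probability
\[
\pi(L)\prod_{k\in A}\frac{t(x_k)}{\kappa}\prod_{k\in D}\frac{1-t(x_k)}{\varepsilon}.
\]
Multiplying these two expressions and $W$ gives
\begin{multline}\label{eq:joint}
\pi(L)\prod_{k\in A}\min\Big\{\frac{\phi(x_k-b)}{\kappa},\phi(x_k-b')\Big\}\prod_{k\in D}\varrho(x_k)\\
\times\frac{\min\big[\{(1-\kappa_u)/\varepsilon\}^d\phi_\ell(\Delta+U),\ \phi_{n-m}(\Delta)\big]}{\phi_n(0)},
\end{multline}
where $\varrho(x)=\{\phi(x-b)-\kappa\phi(x-b')\}_+/(1-\kappa_u)$ is a probability density. Now bound each minimum by its second entry and integrate over $x_D$.
\end{proof}

The earlier pilot $p$-values use only kept units, and the units are independent. Hence their distribution, given $L$ and column $i$, depends on that column only through $x_A$. We denote it by $\Gamma(L,x_A;dq)$. The tilted labels depend on the data only through column $i$, so $Q^*$ has the \emph{same} conditional distribution $\Gamma$. This is the only place where the dependence between the hypotheses enters. Lemma~\ref{lem:dom} therefore gives
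\begin{multline}\label{eq:EF}
\E(F_i)=\sum_{L:\,\ell\ge1}\pi(L)\iiiint\rho\,\1\{S_A\le n^{1/2}z\}\,\1\{z\ge c_i(q)\}\,\psi_i(y;q)\\
\times\Gamma(L,x_A;dq)\,g_y(x_A)\,\phi(z-n^{1/2}\mu_i)\,dx_A\,dy\,dz .
\end{multline}

\begin{lemma}\label{lem:valid}
If $\mu_i\le0$, then $\E(F_i)\le\E\{h_i(Q_1,\ldots,Q_i)\}$.
\end{lemma}

\begin{proof}
If $\mu_i\le 0$ and $S_A\le n^{1/2}z$, then
\[
\phi(z-n^{1/2}\mu_i)=\phi(z)\,e^{\mu_in^{1/2}z-n\mu_i^2/2}\le\phi(z)\,e^{\mu_iS_A-m\mu_i^2/2}.
\]
Insert this in \eqref{eq:EF}, and bound $\rho$ and the first indicator by one. The integral over $z$ now equals $a_i(q)$, and $a_i(q)\psi_i(y;q)\le h_i\{q,1-\Phi(y)\}\phi(y)$. Finally, $\phi(y)g_y(x_A)e^{\mu_iS_A-m\mu_i^2/2}$ is the joint density of $(x_A,Y_i)$ given $L$ in the pilot experiment, under the true $\mu_i$.
\end{proof}

We compare the power for $H_i$ with a benchmark $\beta_i$ in two situations.

\begin{itemize}
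\item[(a)] \emph{Column $i$ is independent of the earlier columns, and the shape is arbitrary.} We put
\[
\beta_i=\PB\{P_i\le a_i(Q_1,\ldots,Q_{i-1})\}.
\]
This is the power of the base procedure when the earlier effects are diluted by a factor of about $1-r$. The effect of $H_i$ itself is not diluted.

\item[(b)] \emph{The shape is fixed, and the dependence is arbitrary.} Let $\PB^{(i)}$ arise from $\PB$ by setting $\mu_i=0$ while keeping the conditional distribution of the other columns given column $i$. Draw $y\sim\psi_i$. Then draw $Q^\circ$, independently of $P_i$, from the distribution of $(Q_1,\ldots,Q_{i-1})$ given $Y_i=y$ under $\PB^{(i)}$. We put
\[
\beta_i=\PB\{P_i\le a_i(Q^\circ)\}.
\]
Here $H_i$ is tested at the level that the base procedure assigns when the statistic of $H_i$ looks null.
\end{itemize}
The two benchmarks coincide when both situations apply.

\begin{lemma}\label{lem:power}
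There is a constant $C=C(\alpha,r)$ such that, in situations (a) and (b),
\begin{equation}\label{eq:range}
n_i\ge C\log(i+1)\log(n_i+1)
\end{equation}
implies $\E[\min\{F_i,1\}\1\{P_i>\eta_i\}]\ge\beta_i-\PB(P_i\le\eta_i)-\tfrac32r^{1/2}$.
\end{lemma}

The proof is in the Appendix. The two lemmas give the main result.

\begin{theorem}\label{thm:main}
Take any base procedure with budget $\alpha$, for instance one obtained from Proposition~\ref{prop:budget}. Under Assumption~\ref{ass}, the transferred procedure has the following properties.
\begin{itemize}
\item[(i)] For all sample sizes, all overlaps and every dependence between the hypotheses,
\[
\mathrm{FWER}\le\E(V)\le\alpha .
\]
\item[(ii)] In situations (a) and (b), every $i$ satisfying \eqref{eq:range} has
\[
\PB(H_i\text{ is rejected})\ge\beta_i-2r^{1/2}.
\]
\end{itemize}
The constant in \eqref{eq:range} does not depend on the base procedure, the means, the sets $J_j$ or the dependence.
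\end{theorem}

\begin{proof}
By Lemma~\ref{lem:valid} and Definition~\ref{def:budget},
\[
\E(V)\le\sum_{i:\,\mu_i\le0}\{\eta_i+(1-r)\E(F_i)\}\le r\alpha+(1-r)\,\E\sum_{i\ge1}h_i(Q_1,\ldots,Q_i)\le\alpha .
\]
For (ii), the rejection probability is at least $\PB(P_i\le\eta_i)+\E[\min\{F_i,1\}\1\{P_i>\eta_i\}]-r$. Apply Lemma~\ref{lem:power} and $r\le r^{1/2}/2$.
\end{proof}

Suppose that the first $N$ hypotheses have at least $n$ observations each and that $\log(N+1)=o(n/\log n)$. Letting $r\to0$ slowly, the dilution and the loss of power both vanish, uniformly over these hypotheses. If all columns are independent, the pilot $p$-values have a joint density, so the null sets in Proposition~\ref{prop:budget} do not affect $\beta_i$.

\subsection{Test procedures based on tilted subsamples}

For a fixed shape the integral \eqref{eq:F} need not be computed. One draw suffices.

\begin{example}[ADDIS-Spending]
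Let $\alpha\tau\le\lambda<\tau\le1$, and let $(\gamma_s)$ be non-negative and non-increasing with sum at most one. ADDIS-Spending uses
\[
a_i(q)=\alpha(\tau-\lambda)\gamma_{s(q)},\qquad s(q)=1+\#\{j<i:\lambda<q_j\le\tau\}.
\]
If $P_i\le\eta_i$, the transferred procedure rejects. Otherwise it draws $1-\Phi(y)$ uniformly from $(\lambda,\tau]$, draws the tilted labels and computes $Q^*$. If $P_i\le a_i(Q^*)$ and $S_A\le n^{1/2}Z_i$, it rejects with probability $(1-r)W$. The ADDIS-Graph is treated in the same way.

Suppose that column $i$ is independent of the collection of all earlier columns except $w$ of them. Then $s(Q^\circ)$ is stochastically at most $s(Q_1,\ldots,Q_{i-1})+w$. The procedure thus adapts to local dependence without knowing $w$ or the columns concerned.
\end{example}

For multivariate normal data the subsampling can be replaced by a rotation, which is simpler and removes the factor $\log n$. Mixing the mean with residual contrasts is familiar from randomized selective inference \citep{rasines,dharamshi}. Here the contrast is chosen from the current column.

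\begin{example}[Rotation]\label{ex:rot}
Let $J_j=\{1,\ldots,n\}$ for all $j$, with $n\ge3$. Let the units be identically distributed and jointly normal with unknown correlations $\Sigma$, and let the shapes be fixed. As pilot statistics take $Y\sim\mathcal N(\{(1-r)n\}^{1/2}\mu,\Sigma)$.

To test $H_i$, draw $y\sim\psi_i$. If
\begin{equation}\label{eq:feas}
|y-(1-r)^{1/2}Z_i|<r^{1/2}\Big\{\sum_k(x_k-b)^2\Big\}^{1/2},
\end{equation}
there is a unit vector $v\in\mathbb R^n$ with coordinate sum zero such that
\[
Y_j^*=(1-r)^{1/2}Z_j+r^{1/2}\langle v,X_{\cdot j}\rangle
\]
satisfies $Y_i^*=y$. Choose $v$ as a measurable function of $(X_{\cdot i},y)$ and put $Q_j^*=1-\Phi(Y_j^*)$. Use Definition~\ref{def:transfer} with $F_i=\1\{P_i\le a_i(Q^*)\}$ if \eqref{eq:feas} holds, and with $F_i=0$ otherwise.
\end{example}

\begin{proposition}\label{prop:rot}
The procedure in Example~\ref{ex:rot} satisfies $\E(V)\le\alpha$. There is $C=C(\alpha,r)$ such that $n\ge C\log(i+1)$ implies $\PB(H_i\text{ is rejected})\ge\beta_i-2r$, where $\beta_i$ is defined as in (b) from the pilot statistics of the example.
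\end{proposition}

\subsection{A limit on the number of hypotheses}

Error control in Theorem~\ref{thm:main} holds for the whole sequence, but the power guarantee is restricted by \eqref{eq:range}. Some restriction of this kind is necessary for every method, even an offline one.

\begin{theorem}\label{thm:lower}
There is an ADDIS procedure with $\lambda_i=1/2$, $\tau_i=1$ and budget $\alpha$, and an absolute constant $C_0$, with the following property. Let $J_j=\{1,\ldots,n\}$ and $N=2\lceil e^{C_0n}\rceil$. For each $n$, take any multiple test of $H_1,\ldots,H_N$ with $\mathrm{FWER}\le\alpha$ for all identically distributed, jointly normal units with variances one. Then there are $i\le N$ and a mean vector such that, for independent columns and as $n\to\infty$,
\begin{itemize}
\item[(i)] the given test rejects $H_i$ with probability at most $\alpha+o(1)$;
\item[(ii)] the ADDIS procedure rejects $H_i$ with probability $1-o(1)$, even if all earlier effects are multiplied by a common factor in $[0.995,1]$.
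\end{itemize}
\end{theorem}

For small $r$ we have $\beta_i\to1$ in this example. Condition \eqref{eq:range} is therefore optimal up to the factor $\log n$, and the condition in Proposition~\ref{prop:rot} is optimal up to its constant.

\section{Discussion}\label{sec:disc}

In the normal means model, independence between the \emph{hypotheses} is not needed for adaptivity or discarding. Independence between the \emph{units} can take its place, at a vanishing cost, for almost exponentially many hypotheses. Since the expected number of false rejections is controlled, the probability of $k$ or more false rejections is at most $\alpha/k$.

The results have the following limitations.
\begin{itemize}
\item The margins are normal with known variance, and the hypotheses and the sets $J_i$ must not be chosen from the data on which they are tested.
\item Proposition~\ref{prop:budget} assumes sequential validity. This is stronger than validity for a fixed set of true nulls, and we make no claim about all online closed tests \citep{closure}. Procedures that are sequentially valid but have no budget $\alpha$ are run at level $\alpha/(1+\alpha)$, that is, at $0.0476$ when $\alpha=0.05$.
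\item The transferred procedures are randomized. Their error control is exact, but the constants in the power bounds are large, and we have not studied the power at moderate sample sizes by simulation.
\end{itemize}

It remains open whether the factor $\log n$ in \eqref{eq:range} is needed, and whether there is a similar transfer for procedures that control the false discovery rate by earning level from rejections.

\section*{Appendix}
\subsection*{Deferred proofs and derivations}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
We use backward induction, as \citet{exhaustive} do for their exhaustive procedures. Put $\alpha_0=\alpha/(1+\alpha)$. For a horizon $T$ define $s_T^T=1$ and
\[
s_{i-1}^T(q)=\min\Big\{\operatorname*{ess\,inf}_{p\in[0,1]}s_i^T(q,p),\ \int_{a_i(q)}^1s_i^T(q,p)\,dp\Big\}.
\]
These are Borel functions with values in $[0,1]$.

Fix $\delta>0$ and generate $p$-values as follows. If the integral attains the minimum at the current history $q$, put $\nu_i=1$ and draw $P_i$ uniformly from $[0,1]$. Otherwise put $\nu_i=0$ and draw $P_i$ uniformly from $\{p:s_i^T(q,p)<s_{i-1}^T(q)+\delta\}$, which has positive measure. After step $T$ put $\nu_i=0$. Let $I_i$ indicate that there is no false rejection up to step $i$. Then $\E(I_is_i^T)\le\E(I_{i-1}s_{i-1}^T)+\delta$, so
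\[
1-\alpha_0\le\E(I_T)\le s_0^T+T\delta .
\]
Hence $s_0^T\ge1-\alpha_0$.

The functions $s_i^T$ decrease in $T$. Their limits $s_i$ satisfy $s_0\ge1-\alpha_0$ and, for every $q$,
\begin{equation}\label{eq:bellman}
s_i(q,p)\ge s_{i-1}(q)\ \text{ for almost all }p,\qquad \int_{a_i(q)}^1s_i(q,p)\,dp\ge s_{i-1}(q).
\end{equation}
Call $(p_1,\ldots,p_i)$ regular if $s_0\le s_1(p_1)\le\dots\le s_i(p_1,\ldots,p_i)$. By Fubini's theorem almost every history is regular. Set $a_i(q)=0$ for irregular $q$. Define
\[
\tilde h_i(q,p)=\1\{p>a_i(q)\}\,\frac{s_i(q,p)-s_{i-1}(q)}{s_{i-1}(q)}
\]
for regular $(q,p)$, and $\tilde h_i=0$ otherwise. By \eqref{eq:bellman}, $\int_0^1\tilde h_i(q,p)\,dp\ge a_i(q)$. Along any sequence, $\sum_i\tilde h_i\le(1-s_0)/s_0\le\alpha$ by telescoping. Multiplying $\tilde h_i(q,\cdot)$ by a suitable factor in $[0,1]$ gives the charges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
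We omit the index $i$. Define $\Lambda$ by $1-\Phi(\Lambda)=\eta^2$, and put $u_0=2\Lambda n^{-1/2}$. The symbol $o(1)$ refers to $C\to\infty$, and all estimates are uniform in everything except $\alpha$ and $r$. Since $\Lambda^2\le4\log(1/\eta)$, condition \eqref{eq:range} gives
\[
n\to\infty,\qquad u_0(\log n)^{1/2}=o(1).
\]
Call a labelling \emph{typical} if both $|\ell-rn|$ and $|d-\varepsilon(m+d)|$ are at most $(n\log n)^{1/2}$. By Chebyshev's inequality this has $\pi$-probability $1-o(1)$. Let $\mathcal G$ be the event that $|x_k-b|\le4(\log n)^{1/2}$ for all $k\in J_i\setminus R$. For $|u|\le u_0$ and large $C$,
\begin{equation}\label{eq:untrunc}
t(x)=\kappa\,e^{-u(x-b)-u^2/2}\qquad\text{whenever }|x-b|\le4(\log n)^{1/2}.
\end{equation}

Define $\tilde F\le F\,\1\{P>\eta\}$ by restricting \eqref{eq:F} to $P>\eta$, to $|y|\le\Lambda$, to typical labellings and to $\mathcal G$. Wherever the integrand is non-zero, $0\le Z\le\Lambda$ and hence $|u|\le u_0$. We bound $\E(\tilde F)$ from below in Steps 1 and 2, and we show $\E(\tilde F-1)_+=o(1)$ in Step 3. Together these prove the lemma.

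\medskip\noindent\emph{Step 1: the weight loses little mass.}
Let $\tilde\rho\le\rho$ be defined as in Lemma~\ref{lem:dom}, with $W\1_{\mathcal G}$ in place of $W$. We claim that for typical $L$, $0\le z\le\Lambda$ and $|y|\le\Lambda$,
\begin{equation}\label{eq:mass}
\int\tilde\rho\,g_y\,dx_A\ge1-0.6\,r^{1/2}-o(1).
\end{equation}
By \eqref{eq:joint}, \eqref{eq:untrunc} and $1-\kappa_u\ge\varepsilon$, the left side is at least
\[
\E\big[\1_{\mathcal G}\min\{\phi_\ell(\Delta+U),\phi_{n-m}(\Delta)\}\big]/\phi_n(0).
\]
In this expectation the $x_k$ are independent, with distribution $\mathcal N(b',1)$ for $k\in A$ and density $\varrho$ for $k\in D$. As $\varrho(x)\le\phi(x-b)/\varepsilon$, the event $\mathcal G$ fails with probability $O(n^{-3})$. Also $\phi_{n-m}(0)/\phi_n(0)\le n^{1/2}$. Removing $\1_{\mathcal G}$ therefore changes the expression by $o(1)$.

Now $\Delta\sim\mathcal N(0,m)$ is independent of $U$, and $\E\phi_{n-m}(\Delta)=\phi_n(0)$. Bounding the density of $\Delta$ by $\phi_m(0)$ shows that the expression falls short of one by at most
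\begin{equation}\label{eq:tv}
\Big(\frac nm\Big)^{1/2}\E\,d_{\mathrm{TV}}\{\mathcal N(0,\ell+d),\mathcal N(-U,\ell)\}
\le\Big(\frac nm\Big)^{1/2}\Big\{\frac{\E|U|}{(2\pi\ell)^{1/2}}+\frac d{2\ell}\Big\}.
\end{equation}

To bound $\E|U|$, write $(1-\kappa_u)\varrho(x)=\phi(x-b)-\kappa\phi(x-b')+e(x)$. Here $0\le e(x)\le\phi(x-b')$, and by \eqref{eq:untrunc} the function $e$ vanishes for $|x-b|\le4(\log n)^{1/2}$. Hence $\int\{1+(x-b)^2\}e(x)\,dx=O(n^{-4})$. Under $\varrho$, the variable $x-b$ thus has mean $\kappa u/\varepsilon+O(n^{-4})$ and second moment at most $1+O(n^{-4})$. It follows that
\[
\E(U)=\frac u\varepsilon\{d-\varepsilon(m+d)\}+o(1)=o(n^{1/2}),\qquad \operatorname{var}(U)\le d+o(1).
\]
For typical labellings $\ell/n=r+o(1)$, $d/n\le r^2+o(1)$ and $m/n\ge0.891-o(1)$. So \eqref{eq:tv} is at most
\[
1.06\,[\{r/(2\pi)\}^{1/2}+r/2]+o(1)\le0.6\,r^{1/2}+o(1),
\]
which proves \eqref{eq:mass}.

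\medskip\noindent\emph{Step 2: the mean of $\tilde F$.}
Let $\PB^\circ$ be the law under which $(L,y,x_A,q)$ has distribution
\[
\pi(L)\,\psi(y;q)\,\Gamma(L,x_A;dq)\,g_y(x_A)\,dx_A\,dy
\]
and $Z\sim\mathcal N(n^{1/2}\mu_i,1)$ is independent of them. (If $\ell=0$, read $g_y\,dx_A$ as the corresponding conditional distribution.) In situation (a), $\Gamma$ does not depend on $x_A$. In situation (b), $\psi$ does not depend on $q$. In both cases $\PB^\circ$ is therefore a probability measure under which $L\sim\pi$, the law of $x_A$ given $(L,y,Z)$ is $g_y$, and $\beta=\PB^\circ\{Z\ge c(q)\}$. Moreover, $y<c(q)$ almost surely. As in \eqref{eq:EF},
\[
\E(\tilde F)=\E^\circ\big[\tilde\rho\,\1\{Z\ge c(q),\ P>\eta,\ |y|\le\Lambda,\ L\text{ typical},\ S_A\le n^{1/2}Z\}\big].
\]

On $\{Z\ge c(q),\,P>\eta\}$ we have $a(q)>\eta$ and $y<\Lambda$. Where $a(q)>\eta$ we have $\psi(y;q)\le\alpha\phi(y)/\eta$, so
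\begin{equation}\label{eq:tail}
\PB^\circ\{y<-\Lambda,\ a(q)>\eta\}\le\alpha\eta\le r/8 .
\end{equation}

Next, $S_A=(m/n)\,n^{1/2}y+\Delta\le n^{1/2}c(q)+\Delta$, because $c(q)\ge\max\{y,0\}$. Thus $Z\ge c(q)$ and $S_A>n^{1/2}Z$ together confine $Z$ to an interval of length $|\Delta|n^{-1/2}$ that is independent of $Z$. Under $g_y$, the variable $\Delta$ has mean zero and variance $m(n-m)/n$, and $\E^\circ(n-m)\le1.1\,rn$. This event therefore has probability at most $\E^\circ|\Delta|/(2\pi n)^{1/2}\le r^{1/2}/2$.

Combining these bounds with \eqref{eq:mass} gives
\[
\E(\tilde F)\ge\beta-\PB(P\le\eta)-1.1\,r^{1/2}-r/8-o(1).
\]

\medskip\noindent\emph{Step 3: $\tilde F$ rarely exceeds one.}
In situation (b) we have $\tilde F\le\int\psi(y)\,dy=1$, so assume (a). Condition on $Z=z\in[0,\Lambda]$, the earlier columns, the set $R$, the labels outside $J_i$ and the $N_j$. The distribution of the last three does not depend on $y$ or on the data. Only sets $R$ with $\ell\ge rn/2$ contribute to $\tilde F$.

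Now $Q^*$ is a fixed function of the indicators $\xi=(\xi_k)_{k\in J_i\setminus R}$ of being kept. Put $f_y(\xi)=\psi\{y;Q^*(\xi)\}$, so that $\int f_y(\xi)\,dy=1$ for every $\xi$. Let $t_u(x)$ denote the right side of \eqref{eq:untrunc}, now for all $x$, and define
\[
(M_uf)(x)=\sum_\xi f(\xi)\prod_{k\in J_i\setminus R}t_u(x_k)^{\xi_k}\{1-t_u(x_k)\}^{1-\xi_k},\qquad
\bar F=\int_{-\Lambda}^{\Lambda}M_{u(y)}f_y\,dy,
\]
where $u(y)=(z-y)n^{-1/2}$. By \eqref{eq:untrunc}, $\tilde F$ is at most the average of $\1\{\ell\ge rn/2\}\1_{\mathcal G}\bar F$ over $R$, the outside labels and the $N_j$. By Jensen's inequality it suffices to show that the conditional expectation of $(\bar F-1)_+$ is $o(1)$.

By (a), the conditioning affects column $i$ only through $Z=z$. The conditional law of $(x_k)_{k\in J_i\setminus R}$ has density at most $\phi_\ell(0)/\phi_n(0)\le(2/r)^{1/2}$ with respect to the product of the laws $\mathcal N(b,1)$. We may therefore work under this product law.

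We use the orthonormal basis $\chi_B(\xi)=\prod_{k\in B}(\xi_k-\kappa)/(\kappa\varepsilon)^{1/2}$, $B\subseteq J_i\setminus R$, for independent Bernoulli$(\kappa)$ variables; see \citet[Ch.~8]{odonnell}. We have
\[
M_u\chi_B=\prod_{k\in B}w_u(x_k),\qquad w_u(x)=(\kappa/\varepsilon)^{1/2}\{e^{-u(x-b)-u^2/2}-1\}.
\]
Both $w_u$ and $\partial_uw_u$ have mean zero, and
\[
\|w_u\|_2^2=\frac\kappa\varepsilon(e^{u^2}-1)\le\frac14,\qquad
\|\partial_uw_u\|_2^2=\frac\kappa\varepsilon(1+u^2)e^{u^2}\le\frac4{r^2}
\]
for $|u|\le u_0$ and large $C$. The functions $\partial_uM_u\chi_B$ are therefore orthogonal for different $B$, with norms at most $|B|\,2^{1-|B|}\cdot2/r\le2/r$. Hence $\partial_uM_u$ has operator norm at most $2/r$ between the two $L^2$ spaces, whatever the number of units.

The operator $M_0$ takes the expectation over $\xi$, so $F_0=\int_{-\Lambda}^\Lambda M_0f_y\,dy$ is a constant that is at most one. Let $f^v$ be the integral of $f_y$ over those $|y|\le\Lambda$ for which $v$ lies between $0$ and $u(y)$. Then $0\le f^v\le1$, and by Fubini's theorem
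\[
\bar F-F_0=\int_{-u_0}^{u_0}\operatorname{sgn}(v)\,(\partial_vM_v)f^v\,dv .
\]
Thus $\|\bar F-F_0\|_2\le4u_0/r=o(1)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
Let $\mathbf e=(1,\ldots,1)$ and write
\[
X_{\cdot j}=(\mu_j-\Sigma_{ij}\mu_i)\mathbf e+\Sigma_{ij}X_{\cdot i}+E_j,\qquad j<i .
\]
The rows of $(E_j)_{j<i}$ are independent, identically distributed, centred normal and independent of $X_{\cdot i}$. Suppose that \eqref{eq:feas} holds. The vector $w=\{(1-r)/n\}^{1/2}\mathbf e+r^{1/2}v$ has norm one, is determined by $(X_{\cdot i},y)$, and satisfies $\langle w,X_{\cdot i}\rangle=y$. Hence
\[
Y_j^*=\{(1-r)n\}^{1/2}(\mu_j-\Sigma_{ij}\mu_i)+\Sigma_{ij}y+\langle w,E_j\rangle .
\]
Given $(X_{\cdot i},y)$, the vector $Q^*$ therefore has the distribution $\Gamma_y$ of $(Q_1,\ldots,Q_{i-1})$ given $Y_i=y$. This distribution is the same under $\PB$ and $\PB^{(i)}$. When \eqref{eq:feas} fails, define $Q^*$ as a fresh draw from $\Gamma_y$. Then $(y,Q^*)$ is independent of $Z_i$.

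Let $\theta=n^{1/2}\mu_i\le0$. For $y<c_i(q)$, using $c_i(q)\ge0$,
\[
\PB\{Z_i\ge c_i(q)\}\le a_i(q)\,e^{\theta c_i(q)-\theta^2/2}\le a_i(q)\,\frac{\phi\{y-(1-r)^{1/2}\theta\}}{\phi(y)}
\]
whenever $a_i(q)>0$. Integrating against $\psi_i(y)\Gamma_y(dq)\,dy$ gives $\E(F_i)\le\E\{h_i(Q_1,\ldots,Q_i)\}$. Then $\E(V)\le\alpha$ follows as in Theorem~\ref{thm:main}.

For the power, define $\Lambda$ as in the previous proof. On $\{\eta_i<P_i\le a_i(Q^*)\}$ we have $0\le Z_i\le\Lambda$, and by \eqref{eq:tail} also $|y|\le\Lambda$ outside an event of probability $r/8$. In that case \eqref{eq:feas} can fail only if $\sum_k(x_k-b)^2\le4\Lambda^2/r$. This sum is $\chi^2_{n-1}$-distributed and $\Lambda^2\le4\log(1/\eta_i)$, so the probability is at most $r/2$ for large $C$. The factor $1-r$ in Definition~\ref{def:transfer} costs at most a further $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
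Group the hypotheses into pairs $(2g-1,2g)$. Let $a_{2g-1}=0$. Let $a_{2g}=\alpha/2$ if $P_{2g-1}\le1/2$ and no $g'<g$ has $P_{2g'-1}\le1/2<P_{2g'}$, and let $a_{2g}=0$ otherwise. At most one summand of \eqref{eq:addis} is non-zero, and it equals $\alpha$. So this procedure has budget $\alpha$.

Take $C_0=10200$ and $G=N/2$. Different pairs will be independent. The $n$ bivariate normal observations of a pair have one of three joint densities:
\begin{center}
\begin{tabular}{ccc}
density & means & correlation\\ \hline
$f_0$ & $(-4,0)$ & $0.99$\\
$f_1$ & $(2,6)$ & $0$\\
$f_2$ & $(-104,100)$ & $0$
\end{tabular}
\end{center}
Let $\PB_g$ be the model in which pair $g$ has density $f_1$ and all other pairs have density $f_2$. Its columns are independent.

For (ii), multiply the earlier effects by $\vartheta\in[0.995,1]$. A pair of type $f_2$ has $Z_{2g'-1}\ge Z_{2g'}$ with probability at most $\exp(-10404\,\vartheta^2n)\le e^{-10300n}$. With probability $1-o(1)$, no pair before $g$ therefore uses up the budget. Since both means of $f_1$ are positive, the ADDIS procedure rejects $H_{2g}$ with $\PB_g$-probability $1-o(1)$, uniformly in $g$ and $\vartheta$.

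For (i) we use the second moment method; see \citet{ingster}. The formulas for normal distributions give
\begin{align*}
\frac1n\int f_1\log\frac{f_1}{f_0}&=\frac12\Big\{\frac2{0.0199}-2+\log0.0199+\frac{72}{1.99}\Big\}<66,\\
\frac1n\log\int\frac{f_0^2}{f_2}&=-\log0.0199+\frac{20000}{1.99}<10055 .
\end{align*}
By the law of large numbers, the set $\mathcal E=\{f_1\le e^{66n}f_0\}$ has $f_1$-probability $1-o(1)$.

Put $K=e^{70n}$ and $p=K/G$. Give each pair independently the type $f_0$ with probability $p$, and the type $f_2$ otherwise. The given test has $\PB(V\ge1)\le\alpha$ for every assignment of types, and hence under this mixture. With $f=pf_0+(1-p)f_2$,
\[
\chi^2\big(f^{\otimes(G-1)},f_2^{\otimes(G-1)}\big)\le(1+p^2e^{10055n})^G-1\le\exp(e^{-5n})-1 .
\]
These two distributions are thus within $o(1)$ in total variation.

Let $\omega_g$ be the value of $\1_{\mathcal E}f_1/f_0$ at the data of pair $g$ if that pair has type $f_0$, and let $\omega_g=0$ otherwise. Then $\Omega=K^{-1}\sum_g\omega_g$ satisfies $\E(\Omega)\le1$ and $\operatorname{var}(\Omega)\le e^{66n}/K=e^{-4n}$. Let $\delta_g$ indicate that the given test rejects $H_{2g}$. This hypothesis is true whenever $\omega_g>0$, so
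\[
K^{-1}\sum_g\omega_g\delta_g\le\Omega\,\1\{V\ge1\}\le\1\{V\ge1\}+(\Omega-1)_+ .
\]
The right side has expectation at most $\alpha+e^{-2n}$. On the other hand, $\E(\omega_g\delta_g)/p$ is the probability that $H_{2g}$ is rejected and pair $g$ lies in $\mathcal E$, when pair $g$ has density $f_1$ and the others have density $f$. This is at least $\PB_g(\delta_g=1)-o(1)$, uniformly in $g$. Therefore
\[
\frac1G\sum_g\PB_g(\delta_g=1)\le\alpha+o(1),
\]
and (i) holds for $i=2g$ with a suitable $g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Dharamshi et al.(2024)]{dharamshi} A. Dharamshi, A. Neufeld, L. L. Gao, J. Bien and D. Witten. Decomposing Gaussians with unknown covariance. arXiv:2409.11497, 2024.
\bibitem[Fischer et al.(2023a)]{graph} L. Fischer, M. Bofill Roig and W. Brannath. An adaptive-discard-graph for online error control. arXiv:2301.11711, 2023.
\bibitem[Fischer et al.(2023b)]{exhaustive} L. Fischer, M. Bofill Roig and W. Brannath. An exhaustive ADDIS principle for online FWER control. arXiv:2308.13827, 2023.
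\bibitem[Fischer et al.(2024)]{closure} L. Fischer, M. Bofill Roig and W. Brannath. The online closure principle. \emph{Ann. Statist.} 52:817--841, 2024.
\bibitem[Fithian and Lei(2022)]{fithianlei} W. Fithian and L. Lei. Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50:3091--3118, 2022.
\bibitem[Fithian et al.(2014)]{carving} W. Fithian, D. Sun and J. Taylor. Optimal inference after model selection. arXiv:1410.2597, 2014.
\bibitem[Foster and Stine(2008)]{foster} D. P. Foster and R. A. Stine. $\alpha$-investing: a procedure for sequential control of expected false discoveries. \emph{J. R. Stat. Soc. B} 70:429--444, 2008.
\bibitem[Ignatiadis and Huber(2021)]{ignatiadis} N. Ignatiadis and W. Huber. Covariate powered cross-weighted multiple testing. \emph{J. R. Stat. Soc. B} 83:720--751, 2021.
\bibitem[Ingster and Suslina(2003)]{ingster} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
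\bibitem[Jankovic et al.(2024)]{jankovic} V. Jankovic, L. Fischer and W. Brannath. Asymptotic online FWER control for dependent test statistics. arXiv:2401.09559, 2024.
\bibitem[O'Donnell(2014)]{odonnell} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Rasines and Young(2023)]{rasines} D. G. Rasines and G. A. Young. Splitting strategies for post-selection inference. \emph{Biometrika} 110:597--614, 2023.
\bibitem[Robertson et al.(2023)]{robertson} D. S. Robertson, J. M. S. Wason and A. Ramdas. Online multiple hypothesis testing. \emph{Statist. Sci.} 38:557--575, 2023.
\bibitem[Rubin et al.(2006)]{rubin} D. Rubin, S. Dudoit and M. van der Laan. A method to increase the power of multiple testing procedures through sample splitting. \emph{Stat. Appl. Genet. Mol. Biol.} 5, Article 19, 2006.
\bibitem[Tian and Ramdas(2021)]{tian} J. Tian and A. Ramdas. Online control of the familywise error rate. \emph{Stat. Methods Med. Res.} 30:976--993, 2021.
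\bibitem[Wasserman and Roeder(2006)]{wasserman} L. Wasserman and K. Roeder. Weighted hypothesis testing. arXiv:math/0604172, 2006.
\bibitem[Xu et al.(2026)]{xu} Z. Xu, L. Fischer and A. Ramdas. Improving online FDR procedures via online analogs of e-closure and compound e-values. arXiv:2603.24792, 2026.
\bibitem[Zrnic et al.(2021)]{zrnic} T. Zrnic, A. Ramdas and M. I. Jordan. Asynchronous online testing of multiple hypotheses. \emph{J. Mach. Learn. Res.} 22(33):1--39, 2021.
\end{thebibliography}

\end{document}
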